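\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\ISO}{{\mathrm{ISO}}}
\newcommand{\PR}{{\mathrm{PR}}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cY}{{\mathcal Y}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Discrete gauge gravity on arbitrary triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete $\ISO(3)$ gauge gravity action of Barrett and Kerr depends on a set of loops, previously specified only for a class of triangulations of the three-sphere. Loops are constructed here for every triangulation of every closed oriented 3-manifold, with lengths bounded in terms of the vertex degrees alone. The resulting action converges to the continuum action, has an exact deformed shift symmetry, and defines a quantum model equivalent to the Ponzano-Regge model.

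It is also shown that the deformation is necessary: a local periodic action with the correct continuum limit and the undeformed symmetry always has spurious solutions.
\end{abstract}

\section{Introduction}

In three dimensions the frame field and the spin connection are two parts of one connection for the Euclidean group $\ISO(3)$, and gravity is a gauge theory of this connection \cite{W}. Is the discrete quantum theory a lattice gauge theory in the same sense, with one element of $\ISO(3)$ on each edge? This paper shows that it is. On any triangulation of a closed oriented three-manifold, the Ponzano-Regge model \cite{PR} is obtained by quantising a local $\ISO(3)$-invariant action with the correct continuum limit.

The usual actions for this model need two lattices, with the frame field on the edges and the rotations on the dual edges. In that setting a translation symmetry was found by Kawamoto, Nielsen and Sato \cite{KNS} and by Freidel and Louapre \cite{FL}. The partition function was expressed in terms of Reidemeister torsion by Barrett and Naish-Guzman \cite{BN}, and its remaining zero modes were treated by Bonzom and Smerlak \cite{BS}. Both fields can be placed on a single cubic lattice, because that lattice is a translate of its dual (see the kernels in \cite{BDS}). On a triangulation the standard substitute is the cup product, but this is degenerate. For example, on the usual subdivision of the cubic lattice into tetrahedra it imposes at most three vector constraints per vertex, whereas flatness requires six.

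Barrett and Kerr \cite{BK,Kerr} proposed an action on a single triangulation, by discretising the gauge gravity action of Grignani and Nardelli \cite{GN}. It requires a loop $\gamma(e)$ for each edge $e$. They specified the loops, and recovered the Ponzano-Regge model, for those triangulations of $S^3$ that are collapsible once a tetrahedron is removed. They left open the definition of the loops in general. They also asked whether the shift symmetry of the continuum action, which their model lacks, can be incorporated.

The first part of this paper constructs the loops with no condition on the topology or the triangulation. The method is to turn the dual graph into the graph of edges by local moves. The action is then shown to converge to the continuum action. This is new even for the three-sphere, since the loops of \cite{BK} do not have this property.

The second part gives an exact shift symmetry, which differs from the continuum one by terms that vanish with the curvature. After this is gauge fixed, the quantum model is shown to equal the Ponzano-Regge model. The extension to Lorentzian signature is described briefly. The last result is a doubling theorem, which shows that the curvature terms in the symmetry cannot be removed by a better choice of local periodic action.

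\section{Discrete $\ISO(3)$ action}

The action is recalled first and the properties of the loops are stated. The rest of the section constructs the loops and proves these properties.

\subsection{The action}

Let $X$ be a closed connected oriented three-manifold, and fix a constant $c\ne0$. An element $Q=(M,B)$ of $\ISO(3)$ acts on $\phi\in\R^3$ by $Q\phi=M\phi+cB$. For a connection with rotational part $\omega$ and translational part $e$, the continuum action of \cite{GN,BK} is
\begin{equation}\label{continuum}
S=c\int_X\epsilon_{ijl}\,(\D\phi)^i\wedge F^{jl},
\end{equation}
where $\D\phi=\dd\phi+\omega\phi+ce$ and $F=\dd\omega+\omega\wedge\omega$. Besides being gauge invariant, it is unchanged by the shift $\phi\mapsto\phi+\psi$ at fixed connection.

Let $\Delta$ be a simplicial triangulation of $X$ with $N$ tetrahedra and at most $d$ edges at each vertex. Throughout, \emph{bounded} means bounded by a constant depending only on $d$. The graph of vertices and edges is denoted $\Gamma$. A path $a$ in $\Gamma$ starts at $s(a)$ and finishes at $f(a)$. Paths are composed from right to left, and are identified if they differ by backtracking. The words \emph{homotopic} (with fixed ends, written $\simeq$) and \emph{contractible} always refer to homotopy in $X$.

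The discrete variables are
\begin{itemize}
\item an element $Q_e=(M_e,B_e)$ for each oriented edge, with $Q_{-e}=Q_e^{-1}$;
\item a vector $\phi_v\in\R^3$ for each vertex.
\end{itemize}
Write $Q(a)$ for the holonomy along a path and $M(a)$ for its rotational part. A connection is \emph{flat} if its holonomy is trivial around every triangle, and hence around every contractible loop. The covariant difference $\theta(a)=\phi_{f(a)}-Q(a)\phi_{s(a)}$ satisfies
\begin{equation}\label{cocycle}
\theta(ba)=\theta(b)+M(b)\theta(a).
\end{equation}
For $u\in\R^3$ let $\widehat u$ be the matrix of $x\mapsto u\times x$. For a loop $r$ define the vector $K(r)$ by $\widehat{K(r)}=\log M(r)$, using the principal logarithm. This is ambiguous when the rotation angle is $\pi$, a set of measure zero which is ignored.

Suppose each oriented edge has a loop $\gamma(e)$ based at $f(e)$, with $\gamma(-e)=e^{-1}\gamma(e)^{-1}e$. The Barrett-Kerr action is
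\begin{equation}\label{action}
S_\Delta=c\sum_e\epsilon_{ijl}\,\theta(e)^i\bigl(\log M(\gamma(e))\bigr)^{jl}=-2c\sum_e\theta(e)\cdot K(\gamma(e)),
\end{equation}
summed over unoriented edges. Each term is gauge invariant and is the same for both orientations of $e$.

Two lists of loops $(r_1,\ldots,r_g)$ are called \emph{equivalent} if they are related by the moves of Andrews and Curtis \cite{AC}. These are permuting the list, inverting a loop, conjugating a loop by a path, and replacing $r_i$ by $r_ir_j$ when $j\ne i$ and the base points agree. Since $X$ has Euler characteristic zero, there are $g=N+1$ edges outside a maximal tree $T$ of $\Gamma$. There are also $g$ triangles not crossed by a maximal tree $T^*$ of the dual graph; these are written $t\notin T^*$.

\begin{theorem}\label{loops}
For every $\Delta$ there are contractible loops $\gamma(e)$ with the following properties.
\begin{itemize}
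\item[(a)] \emph{Locality.} The loops have bounded length.
\item[(b)] \emph{Bianchi identity.} At each vertex, the oriented edges $e_1,\ldots,e_m$ finishing there satisfy
\begin{equation}\label{bianchi}
n_1\gamma(e_1)n_1^{-1}\cdots n_m\gamma(e_m)n_m^{-1}=1
\end{equation}
for some contractible loops $n_i$ of bounded length.
\item[(c)] \emph{Flatness.} For all $T$ and $T^*$, the lists $(\gamma(e))_{e\notin T}$ and $(\partial t)_{t\notin T^*}$ are equivalent.
\item[(d)] \emph{Continuum limit.} Fix a Riemannian metric and smooth fields on $X$. Let $Q_e$ be the parallel transport and $\phi_v=\phi(v)$. If each $k$-simplex is smooth, with diameter at most $h$ and volume at most $h^k$, then
\begin{equation}\label{estimate}
|S_\Delta-S|\le CNh^4\qquad\text{for }h\le h_0.
\end{equation}
The constants $C$ and $h_0$ depend only on $d$, $c$, the metric and the fields.
\end{itemize}
\end{theorem}

Regular subdivisions of a smooth triangulation have a fixed $d$ and $N=O(h^{-3})$, so for these the error is $O(h)$.

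\subsection{Loop systems}\label{systems}

A dual edge has an obvious loop, the boundary of the triangle it crosses. To carry these loops over to the edges, a structure is needed that includes both cases. A \emph{loop system} consists of the following.
\begin{itemize}
\item A finite connected graph $\Lambda$, whose vertices and edges are called \emph{nodes} and \emph{arcs}. Multiple arcs, and arcs with coincident ends, are allowed. Each node $u$ has a position $p(u)$, which is a vertex of $\Gamma$.
\item For each oriented arc $x$, a path $\sigma(x)$ in $\Gamma$ from $p(s(x))$ to $p(f(x))$, with $\sigma(-x)=\sigma(x)^{-1}$. This extends to paths in $\Lambda$ by composition.
\item For each oriented arc $x$, a contractible loop $\gamma(x)$ at $p(f(x))$, with $\gamma(-x)=\sigma(x)^{-1}\gamma(x)^{-1}\sigma(x)$.
\item At each node $u$, a relation
\begin{equation}\label{relation}
\prod_{f(x)=u}n_x\gamma(x)n_x^{-1}=1,
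\end{equation}
with contractible loops $n_x$ and the factors in some order.
\end{itemize}
The factors in \eqref{relation} can be reordered using $ab=b(b^{-1}ab)$, which only changes the $n_x$. Any one $n_x$ can be made trivial by conjugating the relation. The \emph{size} of the system is the largest of the valences of $\Lambda$ and the lengths of the $\sigma(x)$, $\gamma(x)$ and $n_x$.

The starting point is the \emph{dual system}, in which $\Lambda$ is the dual graph. Each tetrahedron has four vertices and each vertex lies in at least four tetrahedra. By Hall's marriage theorem there are therefore distinct tetrahedra $\tau_v\ni v$, one for each vertex. Put $p(\tau_v)=v$, and for any other tetrahedron let $p(\tau)$ be one of its vertices.

Choose a base vertex in each triangle $t$. For $t\subset\tau$ let $a_{\tau t}$ be the edge, or trivial path, from this vertex to $p(\tau)$. For the dual edge $x$ crossing $t$ from $\tau'$ to $\tau$, set
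\begin{equation}\label{dual}
\sigma(x)=a_{\tau t}\,a_{\tau't}^{-1},\qquad\gamma(x)=a_{\tau t}\,(\partial t)\,a_{\tau t}^{-1},
\end{equation}
with $t$ oriented as a face of $\tau$. To check \eqref{relation}, number the vertices of $\tau$ so that $p(\tau)=0$ and $012$ has the boundary orientation. Write $[ijk]$ for the loop $i\to j\to k\to i$, and $a$ for the edge $0\to1$. Then
\begin{equation}
\bigl(a^{-1}[132]a\bigr)\,[031]\,[023]\,[012]=1.
\end{equation}
Each factor is conjugate to the corresponding $\gamma(x)$ by a loop in $\tau$, which is contractible. So this is a loop system of bounded size.

\subsubsection{Moves}

There are three moves on loop systems.
\begin{itemize}
\item \emph{Homotopy.} Replace $\sigma(x)$ by a homotopic path, keeping $\gamma(x)$. This conjugates $\gamma(-x)$ by a contractible loop, which is absorbed into $n_{-x}$.
\item \emph{Pruning.} Delete a node of valence one together with its arc. The loop of this arc is trivial by \eqref{relation}.
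\item \emph{Sliding.} Let $x$ and $y$ be different unoriented arcs, oriented so that $f(x)=s(y)=u$. Move the end of $x$ along $y$ to $f(y)$, with the changes described next.
\end{itemize}
For a slide, arrange the relation at $u$ so that it begins $n\gamma(x)n^{-1}\gamma(-y)\cdots$. The new data, marked with a prime, are
\begin{equation}\label{slide}
\begin{aligned}
\sigma'(x)&=\sigma(y)\sigma(x),\\
\gamma'(x)&=\sigma(y)\gamma(x)\sigma(y)^{-1},\\
\gamma'(-y)&=n\gamma(x)n^{-1}\gamma(-y),
\end{aligned}
\end{equation}
with $\sigma(y)$ unchanged. It follows that $\gamma'(-x)=\gamma(-x)$ and
\begin{equation}\label{slide2}
\gamma(y)=\gamma'(y)\,\tilde n\gamma'(x)\tilde n^{-1},\qquad\tilde n=\sigma(y)n\sigma(y)^{-1}.
\end{equation}
Thus two factors merge in the relation at $u$, and one factor splits into two in the relation at $f(y)$. The result is a loop system, also when $f(y)=u$. The move is an algebraic form of the standard edge slide on the spine of a handlebody, with the loops as meridians.

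\begin{lemma}\label{lists}
The equivalence class of the list of loops $\gamma(x)$, for $x$ outside a maximal tree of $\Lambda$, is independent of the tree and unchanged by the moves.
\end{lemma}

\begin{proof}
Let $U$ be a subtree of $\Lambda$. Then some product of conjugates of the $\gamma(z)$ is trivial, with one factor for each oriented arc $z$ that finishes in $U$ and is not an arc of $U$. For a single node this is \eqref{relation}. If a node is attached to $U$ by an arc $y$ pointing towards it, solve the relation at the new node for $\gamma(y)$ and substitute in the factor $\gamma(-y)$. This proves the assertion by induction.

Now remove an arc $y$ from a maximal tree and let $U$ be either component. The relation for $U$ contains the loop of $y$ once, and all its other factors come from the list. Any other arc $x$ joining the two components also occurs exactly once. Hence $\gamma(x)$ can be replaced by $\gamma(y)$ by Andrews-Curtis moves. This gives the list for the tree with $x$ in place of $y$, and any two maximal trees are related by such exchanges.

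Homotopy and pruning change the list at most by conjugation. For a slide along an arc $y$ with distinct ends, choose a tree containing $y$. The same arcs form a maximal tree afterwards, and again the list changes at most by conjugation.

If both ends of $y$ are at $u$, the graph is unchanged and $\gamma(y)$ is multiplied by a conjugate of $\gamma(x)^{-1}$. This is an equivalence if $x$ is outside the tree. If $x$ is in the tree, remove it and use the relation for the component not containing $u$. This expresses $\gamma(x)$ by conjugates of members of the list other than $\gamma(y)$, and their inverses, so the change is again an equivalence.
\end{proof}

To keep the loops short, the moves are made in parallel. A \emph{round} is a set of moves in which arcs used by different moves share no node, and in which all homotopies introduce paths of bounded length. A move uses only data at its own nodes, and these data are not altered by the rest of the round. So a bounded number of rounds takes a system of bounded size to another one.

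\begin{lemma}\label{reroute}
Let $\Lambda_0$ be a subgraph of a system of bounded size. For each arc $x$ in some set disjoint from $\Lambda_0$, let $a_x$ and $b_x$ be paths of bounded length in $\Lambda_0$ starting at $f(x)$ and $s(x)$. In a bounded number of rounds the ends of every $x$ can be moved along these paths, and $\sigma(x)$ replaced by any path of bounded length homotopic to $\sigma(a_x)\sigma(x)\sigma(b_x)^{-1}$. The other arcs keep their ends and their paths $\sigma$.
\end{lemma}

\begin{proof}
The task for $x$ takes a bounded number of slides and one homotopy, and involves only nodes on $a_x$ and $b_x$. It shares nodes with a bounded number of other tasks. So the tasks can be coloured with a bounded number of colours in such a way that tasks of one colour share no node. Carry them out one colour at a time.
\end{proof}

Suppose that the nodes are exactly the vertices of $\Gamma$, with $p$ the identity. Say that $\Lambda_0$ \emph{spans} if every edge of $\Gamma$ is homotopic to $\sigma(a)$ for a path $a$ of bounded length in $\Lambda_0$. In this case Lemma \ref{reroute} gives the following rule.
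\begin{quote}
\emph{Replacement rule.} If $\Lambda_0$ spans, each arc $x$ outside it can be turned into a copy of any edge $e$ at bounded distance from $x$, meaning that $\sigma(x)=e$. This takes a bounded number of rounds for all the arcs together.
\end{quote}
To see this, choose $b_x$ of bounded length from $s(x)$ to $s(e)$. Then choose $a_x$ with $\sigma(a_x)\simeq e\,\sigma(b_x)\sigma(x)^{-1}$.

\subsection{Edges and dual edges}\label{construction}

The dual system is now converted, in a bounded number of rounds, to a system with $\Lambda=\Gamma$ and $\sigma(e)=e$. The loops of that system have properties (a) and (b) because its size is bounded, and property (c) by Lemma \ref{lists}.

The idea is that at least half the edges of a triangulation are redundant for generating paths up to homotopy. An equal number of dual edges are redundant, and these provide enough spare arcs to build a copy of the essential edges. This is a local version of the familiar argument that two generating sets of a group become Nielsen equivalent when enough trivial elements are added. The analogous problem for Heegaard splittings is discussed in \cite{HTT}.

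\subsubsection{Spare edges}

The edges are divided into a retained set $\cR$ and a spare set $\cS$. Colour the tetrahedra with a bounded number of colours so that any two sharing an edge differ, and treat them in order of colour.

When $\tau$ is reached, those of its edges already assigned form a graph on its four vertices, with $k$ components say. Put $k-1$ further edges of $\tau$ into $\cR$ so as to connect this graph. Put the remaining edges into $\cS$ one at a time, so that each $s$ is the third side of a face $t(s)$ of $\tau$ whose other two sides are already assigned. This is possible because a connected graph that is not complete has two vertices at distance two. The numbers of edges of $\tau$ are as follows.
\begin{center}
\begin{tabular}{c|ccc}
$k$&already assigned&added to $\cR$&added to $\cS$\\\hline
4&0&3&3\\
3&1&2&3\\
2&$\le3$&1&$\ge2$\\
1&$\le6$&0&$\ge0$
\end{tabular}
\end{center}
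Hence there is an injection $\iota\colon\cR\to\cS$ such that $r$ and $\iota(r)$ lie in a common tetrahedron.

Define the \emph{level} of $s\in\cS$ to be the colour of its tetrahedron followed by its place in the sequence, ordered lexicographically. The number of levels is bounded, and each of the other two sides of $t(s)$ is in $\cR$ or has a lower level than $s$. In particular the triangles $t(s)$ are distinct. Let $x_s$ be the dual edge crossing $t(s)$, and let $\Lambda_1$ be the dual graph with all the $x_s$ deleted. Two facts follow.
\begin{itemize}
\item[(i)] Every edge of $\Gamma$ is homotopic to a path of bounded length in $\cR$.
\item[(ii)] For each $s$ there is a path $a$ of bounded length in $\Lambda_1$, with the same ends as $x_s$, such that $\sigma(a)\simeq\sigma(x_s)$.
\end{itemize}
The first is proved by upward induction on the level, pushing $s$ across $t(s)$. For the second, consider the circuit of dual edges around $s$. Its length is less than $d$, and it contains $x_s$ once. Its image under $\sigma$ lies in the closed star of $s$, and so is contractible. If it contains another $x_{s'}$ then $s$ is a side of $t(s')$, so $s'$ has a higher level than $s$. Downward induction on the level gives (ii).

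\subsubsection{Nodes}

Each tetrahedron $\tau$ is joined to $\tau_{p(\tau)}$ by a dual path of bounded length, and so, by (ii), by such a path in $\Lambda_1$. Breadth-first search from the set of all $\tau_v$ therefore gives a spanning forest of $\Lambda_1$, with one tree of bounded size rooted at each $\tau_v$. Use Lemma \ref{reroute} to slide the ends of all other arcs along the forest to the roots, and then prune the forest. This takes a bounded number of rounds.

The nodes are now the vertices of $\Gamma$. The arcs are the $x_s$, together with a set $\cR'$ left over from $\Lambda_1$.

The subgraph $\cR'$ spans. To prove this, let $e$ run from $v$ to $w$. Take a dual path of bounded length from $\tau_v$, through tetrahedra containing $v$, to a tetrahedron $\tau\supset e$. Continue it through tetrahedra containing $w$ to $\tau_w$. The closed stars of $v$ and $w$ are contractible, so the images of the two parts under $\sigma$ are homotopic to paths in $\tau$. The whole image is thus homotopic to $e$. By (ii) the dual path can be replaced by one in $\Lambda_1$. Omitting its forest arcs gives a path in $\cR'$ whose image, after the slides, is the same.

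\subsubsection{Counting}

Next it is shown that there is a bijection $\beta\colon\cR'\to\cR$ moving each arc a bounded distance. The passage from a bounded flow to a bounded bijection is an idea due to Whyte \cite{Whyte}; a direct argument is given here.

Let $m(v)$ and $m'(v)$ be half the valence of $v$ in $\cR$ and in $\cR'$. Both graphs connect all the vertices, so $m,m'\ge\frac12$. For functions on the vertices, write $\mu\sim\mu'$ if their difference is the boundary of a real 1-chain with bounded coefficients. Give each simplex a unit mass and regard such functions as mass distributions. Moving each of these masses a bounded distance does not change the class of a distribution, because only a bounded amount crosses any one edge.

Let $\mu_k$ be the distribution in which each $k$-simplex shares its mass equally among its vertices. A vertex with $l$ edges lies in $3l-6$ triangles and $2l-4$ tetrahedra. Therefore, at every vertex,
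\begin{equation}\label{euler}
\mu_0-\mu_1+\mu_2-\mu_3=1-\frac l2+\frac{3l-6}3-\frac{2l-4}4=0.
\end{equation}
The triangles fall into three classes. The $t(s)$ correspond to the spare edges, those crossed by the forest correspond to the tetrahedra other than the $\tau_v$, and the rest correspond to $\cR'$. All three correspondences are at bounded distance, so
\begin{equation}
\mu_2\sim(\mu_1-m)+(\mu_3-\mu_0)+m'.
\end{equation}
With \eqref{euler} this gives $m'-m=\partial j$, where $j$ has bounded coefficients.

Choose a bounded positive integer $n\ge2d\max|j|$. Move $m$ to $m'$ in $n$ steps, each of which sends the flow $j/n$ along the edges. The intermediate distributions are convex combinations of $m$ and $m'$, so each vertex always holds mass at least $\frac12$. At most $\frac12$ leaves it in one step. Thus the steps can be carried out, and no mass travels further than $n$.

Following the unit mass of each member of $\cR$, with proportional sharing at each vertex, gives a doubly stochastic matrix indexed by $\cR\times\cR'$. Its non-zero entries join pairs at bounded distance. By Birkhoff's theorem it is a convex combination of permutation matrices, and any one of these gives $\beta$.

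\subsubsection{The loops}

Two applications of the replacement rule finish the construction. Since $\cR'$ spans, the arc $x_{\iota(r)}$ can be turned into a copy of $r$, for every $r\in\cR$. By (i) these copies span. Using them, turn $x_s$ into a copy of $s$ for each $s\notin\iota(\cR)$, and turn each $r'\in\cR'$ into a copy of $\iota(\beta(r'))$.

Every edge of $\Gamma$ now has exactly one copy, and there are no other arcs. This proves (a), (b) and (c).

\subsection{Continuum limit}\label{limit}

To prove (d), extend the action to any loop system by
\begin{equation}
S_\Lambda=-2c\sum_x\theta(\sigma(x))\cdot K(\gamma(x)).
\end{equation}
A round has at most $N$ moves, so the construction uses $O(N)$ moves, all on systems of bounded size. It is enough to show that each move changes $S_\Lambda$ by $O(h^4)$, and that \eqref{estimate} holds for the dual system.

Each term is gauge invariant and can be estimated in the radial gauge on a ball of radius $O(h)$. In this gauge the connection is $O(h)$, uniformly over $X$ by compactness. Paths of bounded length therefore have $Q(a)=1+O(h^2)$ and $\theta(a)=O(h)$. Loops of bounded length have $K(r)=O(h^2)$, with
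\begin{equation}
K(rr')=K(r)+K(r')+O(h^4),\qquad K(nrn^{-1})=K(r)+O(h^4).
\end{equation}
A homotopy changes $\theta$ by $O(h^2)$, and so changes the action by $O(h^4)$. Pruning removes a term that is zero. In a slide, \eqref{cocycle} and \eqref{slide} show that $\theta\cdot K$ for the arc $x$ increases by exactly $\theta(\sigma(y))\cdot K(\gamma'(x))$. By \eqref{slide2}, the same product for $y$ decreases by this amount, up to $O(h^5)$.

For the dual system, define a two-form near each point $q$ by
\begin{equation}
\eta_q(z)=c\,\epsilon_{ijl}\,\theta(q\to z)^i\,F^{jl}(z),
\end{equation}
where $q\to z$ is the short geodesic. In the radial gauge at $q$ one has $\theta(q\to z)=\phi(z)-\phi(q)$. So within distance $h$ of $q$, the form $\dd\eta_q$ differs from the integrand of \eqref{continuum} by $O(h)$. Stokes' theorem gives
\begin{equation}
S=\sum_\tau\int_{\partial\tau}\eta_{p(\tau)}+O(Nh^4)=\sum_t\int_t\bigl(\eta_{p(\tau)}-\eta_{p(\tau')}\bigr)+O(Nh^4),
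\end{equation}
with $\tau$, $\tau'$ and the orientation of $t$ as in \eqref{dual}. In the radial gauge at $p(\tau)$,
\begin{align}
\eta_{p(\tau)}-\eta_{p(\tau')}&=-c\,\epsilon_{ijl}\,\theta(\sigma(x))^iF^{jl}+O(h^2),\\
\log M(\gamma(x))&=-\int_tF+O(h^4).
\end{align}
The integral over $t$ is therefore the term of $S_\Lambda$ for $x$, up to $O(h^4)$. This completes the proof of Theorem \ref{loops}.

For comparison, each loop in \cite{BK} is either trivial or the boundary of a triangle containing its own edge. Take the fields of the round three-sphere, for which $F^{jl}$ is a constant multiple of $(\D\phi)^j\wedge(\D\phi)^l$, and take the edges to be geodesics. The leading part of each term of \eqref{action} is then a determinant with a repeated column. So those loops give $S_\Delta=O(Nh^4)$, although $S\ne0$.

\section{Quantum $\ISO(3)$ model}

In this section the action is quantised, using the loops of Theorem \ref{loops}. The shift symmetry is described first because it determines the gauge fixing.

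\subsection{Shift symmetry}

The symmetry comes from the Bianchi identity, as it does for the action on two lattices in \cite{FL}.

\begin{theorem}\label{shift}
There are $3\times3$ matrices $W_e$, depending only on the rotations within a bounded distance of $e$, such that $S_\Delta$ is exactly invariant under
\begin{equation}\label{deformed}
\begin{aligned}
\phi_v&\mapsto\phi_v+\psi_v,\qquad M_e\mapsto M_e,\\
cB_e&\mapsto cB_e-(W_e^{\mathsf T}-1)\psi_{f(e)}+M_e(W_{-e}^{\mathsf T}-1)\psi_{s(e)},
\end{aligned}
\end{equation}
for arbitrary $\psi_v\in\R^3$. If $M$ is flat then $W_e=1$.
\end{theorem}

\begin{proof}
Let $G_i$ be the rotational holonomy of the $i$-th factor of \eqref{bianchi}. Then $G_i=\exp\widehat{k_i}$, with $k_i=M(n_i)K(\gamma(e_i))$, and
\begin{equation}
0=G_1\cdots G_m-1=\sum_iP_i\,\widehat{k_i},\qquad P_i=G_1\cdots G_{i-1}\int_0^1\exp(\lambda\widehat{k_i})\,\dd\lambda.
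\end{equation}
Define $W_{e_i}u$ to be the vector corresponding to the antisymmetric part of $P_i\,\widehat{M(n_i)u}$. For flat $M$ both $P_i$ and $M(n_i)$ are the identity, so $W_{e_i}=1$. In general,
\begin{equation}\label{linearbianchi}
\sum_{f(e)=v}W_eK(\gamma(e))=0.
\end{equation}
The transformation \eqref{deformed} respects $Q_{-e}=Q_e^{-1}$, and changes $\theta(e)$ by $W_e^{\mathsf T}\psi_{f(e)}-M_eW_{-e}^{\mathsf T}\psi_{s(e)}$. Since $K(\gamma(-e))=-M_e^{-1}K(\gamma(e))$, the change in the action is
\begin{equation}
-2c\sum_v\psi_v\cdot\sum_{f(e)=v}W_eK(\gamma(e)),
\end{equation}
which vanishes by \eqref{linearbianchi}.
\end{proof}

These transformations commute with each other because they leave $M$ fixed, and $W_e$ is covariant under rotations at $f(e)$. So after $\phi$ is gauge fixed, the action still has an exact $\ISO(3)$ symmetry at every vertex, as in the continuum.

\subsection{Gauge fixing}

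The translational gauge symmetry is used to set $\phi_v=0$. In terms of $Y_e=c^2B_e/\pi$, the action is then
\begin{equation}
S_\Delta=2\pi\sum_eY_e\cdot K(\gamma(e)).
\end{equation}
Choose a maximal tree $T$ and a root vertex $v_0$. The rotations at the other vertices are fixed by $M_e=1$ on $T$, and the shifts by $Y_e=0$ on $T$. For flat $M$, the map from these shifts to the $Y_e$ on $T$ is a constant times a block triangular matrix with orthogonal diagonal blocks. The Faddeev-Popov determinant is thus constant on flat connections, and is dropped.

Let $O$ be a continuous function of the remaining variables $M\in\SO(3)^g$. A function of all the $M_e$ reduces to one of these on averaging over gauge transformations. The model is defined, with a Gaussian regulator, by
\begin{equation}\label{regulated}
\begin{aligned}
Z_\varepsilon(O)&=\int\prod_{e\notin T}\bigl(8\pi^2\,\dd Y_e\,\dd M_e\bigr)\;O\,e^{iS_\Delta-\pi\varepsilon|Y|^2}\\
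&=\int\prod_{e\notin T}\dd M_e\;O\prod_{e\notin T}\delta_\varepsilon\bigl(M(\gamma(e))\bigr).
\end{aligned}
\end{equation}
Here $\dd M$ is the normalised Haar measure and
$\delta_\varepsilon(\exp\widehat K)=8\pi^2\varepsilon^{-3/2}e^{-\pi|K|^2/\varepsilon}$.
The volume of $\SO(3)$ is $8\pi^2$ when distance is measured by the rotation angle, so $\delta_\varepsilon$ tends to the delta function on the group.

The Ponzano-Regge model in group variables \cite{BN} is written here as in \cite{BK}, with the group $\SO(3)$ and with edges and dual edges interchanged. It is the same integral for the dual system,
\begin{equation}\label{ponzanoregge}
Z^\PR_\varepsilon(O)=\int\prod_{e\notin T}\dd M_e\;O\prod_{t\notin T^*}\delta_\varepsilon\bigl(M(\partial t)\bigr).
\end{equation}

At fixed $M$, an Andrews-Curtis move acts on the list of holonomies by a diffeomorphism of $\SO(3)^g$ that preserves the Haar measure and the identity. By (c), the arguments of the delta functions in \eqref{regulated} and \eqref{ponzanoregge} are related by such a change of variables. In particular both integrals concentrate on the same set, the space of flat connections
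\begin{equation}
\cF=\mathrm{Hom}\bigl(\pi_1(X,v_0),\SO(3)\bigr).
\end{equation}

\subsubsection{Zero modes}

For most manifolds both integrals diverge as $\varepsilon\to0$, because some of the $Y$ decouple. These zero modes have to be identified and divided out, as in \cite{BS}.

Fix a flat connection $M=\rho$. Let $H_\rho$ be the space of translation variables $z$ that extend $\rho$ to a flat $\ISO(3)$ connection, modulo gauge translations that vanish at $v_0$. This is the twisted cohomology group $H^1(X,v_0;\rho)$, with coefficients in $\R^3$.

Let $\Lambda$ be any of the loop systems in section \ref{construction}. Its root is the node $\tau_{v_0}$, which is never pruned. Define $\cY(\Lambda)$ to be the space of vectors $Y_x$ on the oriented arcs, with $Y_{-x}=-M(\sigma(x))^{-1}Y_x$, modulo the shifts
\begin{equation}
Y_x=\psi_{f(x)}-M(\sigma(x))\psi_{s(x)}
\end{equation}
for which $\psi$ vanishes at the root. Each class has one representative that vanishes on a given maximal tree. The change of variables from $Y$ to $\psi$ and this representative is block triangular with unit Jacobian. So the Lebesgue measure on representatives gives a measure on $\cY(\Lambda)$ that is independent of the tree.

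For a variation $\xi$ of $M$, write $\dot K$ for the corresponding derivative. On contractible loops, $\dot K(rr')=\dot K(r)+\dot K(r')$ and $\dot K(ara^{-1})=M(a)\dot K(r)$. By \eqref{relation}, the linearised action
\begin{equation}
q(Y,\xi)=\sum_xY_x\cdot\dot K(\gamma(x))
\end{equation}
is well defined for $Y\in\cY(\Lambda)$. The \emph{zero modes} are the $Y$ for which $q(Y,\xi)=0$ for all $\xi$. There is a map $H_\rho\to\cY(\Lambda)$ given by $Y_x=z(\sigma(x))$, the translational part of the holonomy along $\sigma(x)$.

\begin{lemma}\label{zero}
Each move induces an isomorphism of the spaces $\cY(\Lambda)$ that preserves the measure, the form $q$ and the map from $H_\rho$. This map identifies $H_\rho$ with the space of zero modes.
\end{lemma}

\begin{proof}
A homotopy keeps $Y$, and changes neither $M(\sigma(x))$ nor $z(\sigma(x))$, by flatness. Pruning forgets the variable on an arc that lies in every maximal tree and has a trivial loop. For a slide put
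\begin{equation}
Y'_x=Y_y+M(\sigma(y))Y_x,
\end{equation}
keeping the other variables. This has unit determinant, takes shifts to shifts, and is the rule for composing the $z(\sigma(x))$. It preserves $q$ because
\begin{equation}
\dot K(\gamma'(x))=M(\sigma(y))\dot K(\gamma(x)),\qquad\dot K(\gamma'(y))=\dot K(\gamma(y))-\dot K(\gamma'(x)).
\end{equation}

It remains to prove the last assertion for the dual system. There $Y$ is a twisted 2-chain of $\Delta$, modulo boundaries of tetrahedra other than $\tau_{v_0}$, and $q$ is its pairing with the coboundary of $\xi$. So the zero modes form $H_2(X^\circ;\rho)$, where $X^\circ$ is $X$ without the interior of $\tau_{v_0}$. The map $\sigma$ is homotopic to the inclusion of the dual graph, with the root moving inside $\tau_{v_0}$. Hence $z(\sigma(x))$ is a cocycle on the dual complex representing the class of $z$. Reading it as a 2-chain is the Poincar\'e-Lefschetz isomorphism $H^1(X,v_0;\rho)\cong H_2(X^\circ;\rho)$.
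\end{proof}

One consequence is that the classical solutions of \eqref{action} are exactly the flat $\ISO(3)$ connections, with $\phi$ arbitrary. Varying $B$ shows that $M$ is flat, by (c). Varying $M$ then shows that $\theta$ is a zero mode, which by the lemma is the condition for $Q$ to be flat.

\subsection{Partition function}

Let $J$ be the derivative at $\rho$ of the map $M\mapsto(K(\gamma(e)))_{e\notin T}$, so that $q(Y,\xi)=Y\cdot J\xi$. It is a square matrix, and so its kernel has dimension $b=\dim H_\rho$. By Lemma \ref{zero} the Ponzano-Regge model has the same kernel. Call $\rho$ \emph{regular} if, near $\rho$, the set $\cF$ is a submanifold whose tangent spaces are these kernels.

Choose a Lebesgue measure on $H_\rho$, depending continuously on the regular connection $\rho$. In each model it equals some factor $\nu(\rho)$ times the Euclidean measure on the zero modes in $\R^{3g}$. The regulated volume of the zero modes is then $\nu\varepsilon^{-b/2}$. Dividing by this defines
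\begin{equation}\label{partition}
Z(O)=\lim_{\varepsilon\to0}\varepsilon^{b/2}Z_\varepsilon(O/\nu),
\end{equation}
with $\nu$ extended continuously off $\cF$. The support of $O$ is required to meet $\cF$ only in regular points, and components with different $b$ are treated separately. The same prescription, with the same measure on $H_\rho$, defines $Z^\PR(O)$. When $b=0$ there is nothing to divide out, and these are just the integrals of the products of delta functions.

\begin{theorem}\label{equivalence}
For every triangulation of $X$ the limits exist, and
\begin{equation}
Z(O)=Z^\PR(O)=\int_\cF O\;\mathrm{tor},
\end{equation}
where $\mathrm{tor}$ is the density on $\cF$ given by the Reidemeister torsion of $(X^\circ,v_0)$. This density does not depend on the triangulation, the trees or the choices made in constructing the loops.
\end{theorem}

\begin{proof}
Away from $\cF$ the integrand is exponentially small. The Gaussian integral in the $3g-b$ normal directions gives, by Laplace's method,
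\begin{equation}
Z(O)=\int_\cF\frac{O\;\dd\mathrm{vol}}{\nu\det{}'J},
\end{equation}
where $\det'J$ is the product of the non-zero singular values. Let $\xi_1,\ldots,\xi_{3g-b}$ be an orthonormal basis of $(\ker J)^\perp$. Let $y_1,\ldots,y_b$ be linear functions on $\cY$ such that the chosen measure on $H_\rho$ is $\dd y_1\cdots\dd y_b$. Regard these functions as vectors in $\R^{3g}$. The zero modes are the orthogonal complement of the image of $J$, so
\begin{equation}\label{determinant}
\nu\det{}'J=\bigl|\det(J\xi_1,\ldots,J\xi_{3g-b},y_1,\ldots,y_b)\bigr|.
\end{equation}
The vector $J\xi_i$ is the linear function $q(\,\cdot\,,\xi_i)$. Thus the right-hand side is determined by $q$, the measure on $\cY$ and the measure on the zero modes. By Lemma \ref{zero} it is the same in the two models, which gives $Z=Z^\PR$.

The identification with torsion is as in \cite{BN,BS}. On a basis $w_1,\ldots,w_b$ of $\ker J$, the density takes the value
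\begin{equation}\label{torsion}
\frac{|\det(w,\xi)|}{|\det(J\xi,y)|}.
\end{equation}
The manifold $X^\circ$ collapses along $T^*$ to a 2-complex. For the dual system, $J$ is the only non-zero coboundary in the twisted cochain complex of this 2-complex relative to $T$. The vectors $w$ and $y$ give bases of its cohomology, and \eqref{torsion} is the definition of its torsion, up to sign. Torsion is invariant under collapses and subdivision \cite{Milnor}, which proves the last statement.
\end{proof}

A triangulation and its dual have a common subdivision, so the result is the same when the Ponzano-Regge variables are placed on the dual edges.

Some special cases illustrate the theorem. For a rational homology sphere, $J$ at the trivial connection consists of three copies of a presentation matrix for $H_1(X;\Z)$. This connection therefore contributes $|H_1(X;\Z)|^{-3}$. In particular $Z(1)=1$ for every triangulation of $S^3$. This includes the triangulations that are not collapsible after the removal of any tetrahedron \cite{BZ}, which lie outside the scope of \cite{BK}.

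More generally, suppose $H^1(X;\rho)=0$ for all $\rho$, as happens when $\pi_1(X)$ is finite. Then $\ker J$ is the tangent space to the conjugacy class of $\rho$. By the implicit function theorem, $\cF$ is a finite union of conjugacy classes, all regular. The zero modes are the shifts at $v_0$, so $H_\rho$ is a quotient of $\R^3$ and has a natural Euclidean measure. With this measure, $Z(1)$ is a finite invariant of $X$.

Definition \eqref{partition} does not apply at singular points of $\cF$, in either model, but the regulated integrals can still be compared there. The rotation angle is subadditive and conjugation invariant, so (c) gives a constant $C$, depending on $\Delta$, with $C^{-1}|K^\PR|\le|K|\le C|K^\PR|$ for the two lists of curvatures. For every $O\ge0$ it follows that
\begin{equation}
C^{-3g}Z^\PR_{\varepsilon/C^2}(O)\le Z_\varepsilon(O)\le C^{3g}Z^\PR_{C^2\varepsilon}(O).
\end{equation}
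So the two models have the same degree of divergence on every manifold.

\subsubsection{$\SU(2)$ and Lorentzian models}

The loops do not depend on the gauge group. Replacing $\SO(3)$ by $\SU(2)$, and $8\pi^2$ by $16\pi^2$, gives the Ponzano-Regge model with half-integer spins included.

For the Poincar\'e group $\ISO^+(2,1)$, the Minkowski metric is used in the action and for the transposes in Theorem \ref{shift}. An auxiliary positive metric is used in the regulator. The proof that $Z=Z^\PR$ needs only that the matrices $M(a)$ have unit determinant, and that $O$ has compact support after gauge fixing. It therefore holds for such observables in the Lorentzian model.

\subsection{Doubling}

The correction terms in \eqref{deformed} might seem to be a defect of the construction. This section shows that they are forced.

Take a triangulation of $\R^3$ that is periodic under $\Z^3$. A \emph{local periodic action} is the sum of the translates of one real function of finitely many of the $Q_e$ and $\phi_v$, smooth near $Q=1$, $\phi=0$. It need not have the form \eqref{action}. It defines an action on each large torus $\R^3/n\Z^3$, and its symmetries are understood on these tori.

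Write $Q_e=\exp(a_e,b_e)$, where $a_e,b_e\in\R^3$ are the rotational and translational parts. Rescale the torus to unit size, and let $a_e$ and $b_e$ be the line integrals of fixed smooth one-forms $a$ and $b$. The action is called \emph{consistent} if its term bilinear in $a$ and $b$ tends to $\kappa\int b_i\wedge\dd a_i$ as $n\to\infty$, for a constant $\kappa\ne0$.

\begin{theorem}\label{doubling}
Suppose a consistent local periodic action is $\ISO(3)$ gauge invariant, and is invariant under $\phi_v\mapsto\phi_v+\psi_v$ at fixed $Q$. Then its linearised field equations have a plane-wave solution that is not flat.
\end{theorem}

Doubling is known in particular lattice gauge theories of gravity \cite{MP}. The closest general result is that of Berruto, Diamantini and Sodano \cite{BDS}, for parity-odd abelian Chern-Simons actions on the cubic lattice. No parity or cubic symmetry is assumed here. The last step of the proof is the topological argument of Nielsen and Ninomiya \cite{NN}.

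\begin{proof}
By the shift symmetry, the action depends only on $Q$. Invariance under constant rotations excludes a linear term, and makes the quadratic term
\begin{equation}
\sum_{e,e'}\Bigl(L_{ee'}\,b_e\cdot a_{e'}+\tfrac12P_{ee'}\,a_e\cdot a_{e'}+\tfrac12P'_{ee'}\,b_e\cdot b_{e'}\Bigr),
\end{equation}
with $P$ and $P'$ symmetric. A constant translation acts by $b_e\mapsto b_e+\psi\times a_e$. To first order in $\psi$ the variation is
\begin{equation}
\psi\cdot\sum_{e,e'}\bigl(L_{ee'}\,a_e\times a_{e'}+P'_{ee'}\,a_e\times b_{e'}\bigr).
\end{equation}
Hence $P'=0$ and $L$ is symmetric. Local gauge invariance implies that $L$ annihilates exact cochains. The field equations are $La=0$ and $Lb+Pa=0$. Taking $a=0$, it suffices to find a plane wave in the kernel of $L$ that is not a closed cochain. Suppose there is none.

On waves of momentum $k$, the operator $L$ is a Hermitian matrix $L(k)$, depending smoothly on $k$ in the torus $\R^3/2\pi\Z^3$. Let $V$ be the number of vertices per cell. For $k\ne0$ the closed waves are exact and form a space of dimension $V$, so $\dim\ker L(k)=V$. The positive eigenspaces of $L(k)$ therefore form a vector bundle $E_+$ over the torus with the origin removed. A small sphere around the origin bounds in this space, so $E_+$ has Chern number zero on that sphere.

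For $u\in\C^3$ let $w(k,u)$ be the wave given by the line integrals of $e^{ik\cdot x}u\cdot\dd x$. Consistency, applied with $k=2\pi m/n$ for fixed $m\in\Z^3$, gives
\begin{equation}\label{smallk}
\langle w(k,u'),L(k)w(k,u)\rangle=\kappa\,\bar u'\cdot(ik\times u)+O(|k|^2).
\end{equation}
One may assume $\kappa>0$. The wave $w(k,k)$ is exact, so $L(k)w(k,k)=0$. Dividing by $|k|$ and letting $k\to0$ shows that $L(0)w(0,u)=0$ for all $u$. Thus $\ker L(0)$ is the whole space of closed periodic cochains, which has dimension $(V-1)+3=V+2$.

Let $E^0_\pm$ be the positive and negative eigenspaces of $L(0)$. Let $\ell_\pm(k)$ be the line of $u$ satisfying $ik\times u=\pm|k|u$. For $z\in E^0_\pm$ and $u\in\ell_\pm(k)$, put $\zeta=z+w(k,u)$. By \eqref{smallk} and $L(0)w(0,u)=0$, for small $k$,
\begin{equation}
\pm\langle\zeta,L(k)\zeta\rangle\ge C^{-1}|z|^2-C|k||z||u|+\bigl(\kappa|k|-C|k|^2\bigr)|u|^2.
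\end{equation}
The right-hand side is positive definite for small $k\ne0$. The dimensions of the two spaces $E^0_\pm\oplus\ell_\pm(k)$ add up to the rank of $L(k)$. So $E^0_+\oplus\ell_+(k)$ embeds as a maximal positive subspace, and orthogonal projection maps it isomorphically onto $E_+(k)$.

On the small sphere the bundle $E^0_+$ is trivial. Taking the real part of $u$ identifies $\ell_+$ with the tangent bundle of the sphere. The Chern number of $E_+$ is therefore $\pm2$, which is a contradiction.
\end{proof}

The action of Theorem \ref{loops}, lifted from a triangulated three-torus, satisfies every hypothesis except the undeformed shift symmetry. Its consistency follows by applying section \ref{limit} to the quadratic term.

It has no spurious waves. Indeed $(La)_e$ is proportional to the sum of $a$ around $\gamma(e)$, so by (c) the kernel of $L(k)$ consists exactly of the closed waves. The kernel of $L(k)^\dagger$ has the same dimension. It contains the exact waves by (b), and at $k=0$ it contains the $w(0,u)$ by the limit used above. So it too consists exactly of the closed waves.

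\section{Conclusion}

The Barrett-Kerr action has been defined on every triangulation of a closed oriented three-manifold. It is local, converges to the gauge gravity action, and gives the Ponzano-Regge model. The comparison of edges with dual edges that was sought in \cite{BK} is supplied by a bounded number of rounds of edge slides. The shift symmetry survives in the exact form \eqref{deformed}, and Theorem \ref{doubling} shows that on a periodic lattice the undeformed symmetry would bring spurious solutions with it.

The loops are not canonical, and no attempt has been made to optimise the bound on their length, which is large. The curvature defects along knots studied in \cite{BN} have not been included; they would require a version of the construction that keeps a chosen set of dual edges fixed. Finally, the matrices $W_e$ arise from multiplying holonomies instead of adding curvatures, which is also how momenta combine for the quantum double of $\SU(2)$. Whether \eqref{deformed} can be derived from that quantum group, whose relevance was suggested in \cite{BK}, remains open.

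\end{document}
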